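\documentstyle[prl,preprint,tighten,aps,floats]{revtex}
\newcommand{\tj}{$t$-$J$ }
\newcommand{\ybco}{YBa$_2$Cu$_3$O$_{6+\delta}$}

\begin{document}

\title{Temperature dependence of the work function in \ybco:
  \protect\\ Coulomb energy, chains and surface termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We calculate the work function of a stack of planes and chains,
  taking into account the surface and the Coulomb energy of charge transfer.
The model is solved exactly, at all temperatures and for arbitrary
  stable equations of state of the layers.
The jump in the temperature derivative of the work function at $T_c$
  turns out not to be a bulk property, and we obtain it in closed form
  for each termination of \ybco.
Chains lying below a superconducting surface plane cannot explain
  the small measured jump, but a chain layer lying on top of it can.
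With published \tj results for the planes, a chain mass $2m_e$ and
  a dielectric constant 20, the jump is 0.68--0.88 for plane terminations
  and 0.10--0.13 for the chain termination.
The measured value is $0.12\pm0.02$.
\end{abstract}


The chemical potential of the electrons in a superconductor
  generally has a kink at the critical
  temperature~\cite{VDM1,Kh,VDM2,VDM3}.
Van der Marel and Rietveld~\cite{VDM2} related the kink
  to the specific heat jump $\Delta C$.
For the hole chemical potential $\mu$ at fixed hole concentration $x$,
\begin{equation} \label{vdm}
  K_0 \equiv {d(\mu_s-\mu_n)\over dT}{\biggr|}_{T_c}
      = \Delta C\,{d\ln T_c\over dx},
\end{equation}
  where $s$ and $n$ label the two phases
  and temperature is in energy units.
The quantity accessible to experiment is the work function $W$.
For \ybco\ the result is~\cite{VDMexp}
\begin{equation} \label{exp}
  K \equiv {d(W_s-W_n)\over dT}{\biggr|}_{T_c} = 0.12\pm0.02 .
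\end{equation}

Dotsenko and Sushkov~\cite{DS} obtained $K_0=0.69$--$0.88$
  from spin-wave pairing in the \tj model.
They ascribed the difference from~(\ref{exp}) to the chains,
  acting as a charge reservoir in the manner proposed
  by Khomskii and Kusmartsev~\cite{Kh}.
The Coulomb shift of the chain band was left undetermined,
  and the response of the chains was fitted to the experiment.
In that work, as in the treatment of long range forces
  in Ref.~\cite{VDM3},
  $W$ is identified with a bulk chemical potential.
Lipavsk\'y {\it et al.\/}\ later stressed that the surface dipole of
  a continuous superconductor depends on the condensate~\cite{dipole},
  and they estimated the bulk chain-plane transfer from the
  interlayer capacitance~\cite{NMR}.
Static charge profiles at \ybco\ surfaces
  were calculated in Ref.~\cite{PA}.
We know of no calculation of $K$ that includes
  the layered structure of the surface.

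Here we give such a calculation.
We find $W(T)$ for an arbitrary stack of layers
  and bound the effect that any buried reservoir can have on $K$.
We then derive the factor by which Eq.~(\ref{vdm})
  must be multiplied for each termination.
The reservoir formula of Ref.~\cite{DS} is recovered for one
  particular surface, with its unknown parameter now fixed.
The fitted value of this parameter is excluded,
  and Eq.~(\ref{exp}) receives a different explanation.

\bigskip
Let us first specify the model.
A film consists of conducting layers $\ell=1,\ldots,N$,
  counted from the surface, with $x_\ell$ holes per cell of area $a^2$.
Each layer has its own short range Hamiltonian,
  for example the \tj Hamiltonian for a plane,
  and $f_\ell(x,T)$ is its exact free energy per cell.
The general formulae below therefore contain all intralayer effects,
  including the magnon self-energy omitted in Ref.~\cite{DS}.
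We assume only stability of the layers:
  $\mu_\ell=\partial f_\ell/\partial x$ is continuous
  and strictly increasing in $x$.
The layers interact through the laterally averaged electric field.
The lattice is clamped, and its polarisation is described by
  a static dielectric constant $\varepsilon$.
Interlayer tunnelling will be discussed later.

The number of holes in each layer commutes with the Hamiltonian.
The partition function is thus a sum over these numbers,
  and for a large area it is dominated by the minimum of
\begin{equation} \label{F}
  F=\sum_{\ell=1}^{N} f_\ell(x_\ell,T)
    +{1\over2}\sum_{\ell=1}^{N-1}U_\ell\,(Q_\ell-q_\ell)^2 ,
  \qquad
  U_\ell={4\pi e^2 d_\ell\over\varepsilon a^2}.
\end{equation}
Here $Q_\ell=x_1+\cdots+x_\ell$, the total $Q_N$ is fixed by neutrality,
  and $d_\ell$ is the distance between layers $\ell$ and $\ell+1$.
The constants $q_\ell$ account for all ionic charges.
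Minimising over $Q_\ell$ we have
\begin{equation} \label{eq}
  \mu_{\ell+1}-\mu_\ell=U_\ell\,(Q_\ell-q_\ell).
\end{equation}
To remove an electron is to add a hole, and in equilibrium
  the cost is the same for every layer.
We may therefore put the hole in layer~1.
Only fixed ions lie above this layer,
  so its electrostatic potential differs from that of the vacuum
  by a constant, and
\begin{equation} \label{W}
  W=\mu_1+\text{const}.
\end{equation}

\bigskip
The nonlinear equations~(\ref{eq}) can be brought to a linear form
  without approximation.
Let $\Delta$ denote the change of a quantity between the equilibrium
  states at two arbitrary temperatures $T_0$ and $T$.
Define the shift at frozen concentration,
\begin{equation} \label{theta}
  \theta_\ell=\mu_\ell\bigl(x_\ell(T_0),T\bigr)
             -\mu_\ell\bigl(x_\ell(T_0),T_0\bigr).
\end{equation}
The remainder $\Delta\mu_\ell-\theta_\ell$ is the change of
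  $\mu_\ell(x,T)$ between $x_\ell(T_0)$ and $x_\ell(T)$.
By stability,
\begin{equation} \label{secant}
  \Delta x_\ell=\chi_\ell\,(\Delta\mu_\ell-\theta_\ell),
  \qquad \chi_\ell>0 ,
\end{equation}
  where $\chi_\ell$ is the compressibility $\partial x/\partial\mu$
  averaged over this interval.
(If $\Delta x_\ell=0$, any positive $\chi_\ell$ will do.)
Equation~(\ref{eq}) gives
  $\Delta x_\ell=\Delta Q_\ell-\Delta Q_{\ell-1}=-(L\Delta\mu)_\ell$,
  where
\begin{equation}
  (Lu)_\ell={u_\ell-u_{\ell-1}\over U_{\ell-1}}
           +{u_\ell-u_{\ell+1}\over U_\ell}
\end{equation}
  and terms with a missing neighbour are dropped.
With $\hat\chi=\text{diag}\,(\chi_\ell)$ we arrive at
\begin{equation} \label{lin}
  (\hat\chi+L)\,\Delta\mu=\hat\chi\,\theta .
\end{equation}
In the layer where $\Delta\mu_\ell$ is largest,
  $(L\Delta\mu)_\ell\ge0$ and so $\Delta\mu_\ell\le\theta_\ell$.
The opposite holds where it is smallest.
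Hence, for every layer,
\begin{equation} \label{max}
  \min_j\theta_j\le\Delta\mu_\ell\le\max_j\theta_j ,
  \qquad
  |\Delta Q_\ell|\le{\max_j\theta_j-\min_j\theta_j\over U_\ell}.
\end{equation}
Taking $T=T_0$, so that $\theta=0$, shows that the equilibrium is unique.

Now let $u$ solve $(\hat\chi+L)u=e_1$, where $e_1=(1,0,\ldots,0)$,
  and put $w_\ell=\chi_\ell u_\ell$.
Since $L$ is symmetric, Eqs.~(\ref{W}) and~(\ref{lin}) give
  $\Delta W=u\cdot(\hat\chi+L)\Delta\mu=u\cdot\hat\chi\theta$, that is
\begin{equation} \label{main}
  \Delta W=\sum_\ell w_\ell\,\theta_\ell .
\end{equation}
The columns of $L$ sum to zero, so $\sum_\ell w_\ell=1$.
To find the weights, introduce $R_\ell=\sum_{j>\ell}w_j$.
Adding the first $\ell$ equations for $u$ we get
\begin{equation} \label{rec}
  u_\ell=u_{\ell+1}+U_\ell R_\ell ,
  \qquad
  R_{\ell-1}=R_\ell+\chi_\ell u_\ell .
\end{equation}
Starting from $R_N=0$, we see that all $u_\ell$ have the same sign,
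  which is positive because $R_0=1$.
Thus $w_\ell>0$.
For $\Gamma_\ell=R_{\ell-1}/u_\ell$, with $\Gamma_N=\chi_N$,
  the recursion becomes
\begin{equation} \label{cf}
  \Gamma_\ell=\chi_\ell+{1\over U_\ell+1/\Gamma_{\ell+1}},
  \qquad
  {R_\ell\over R_{\ell-1}}
    ={1\over1+\chi_\ell(U_\ell+1/\Gamma_{\ell+1})}
    <{1\over1+\chi_\ell U_\ell}.
\end{equation}
The map $\Gamma_{\ell+1}\to\Gamma_\ell$ has slope at most
  $(1+U_\ell\chi_{\ell+1})^{-2}$, and the $R_\ell$ decay geometrically.
The weights in a thick crystal are therefore independent of its far side.

Equations~(\ref{rec}) describe a ladder of geometric and quantum
  capacitances~\cite{Luryi}, which is familiar from the field effect
  in layered metals~\cite{FET}.
For $T\to T_0$, $w_\ell$ is the share of layer $\ell$
  in a small charge induced on the surface by an external field.
Equation~(\ref{main}) says that
  {\it the work function shift is the average of the frozen shifts
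  of the layers, weighted with the screening charge\/}.
Its differential form is
\begin{equation} \label{slope}
  {dW\over dT}=\sum_\ell w_\ell\,g_\ell ,
  \qquad
  g_\ell=\left({\partial\mu_\ell\over\partial T}\right)_x
        =-{(\partial x_\ell/\partial T)_\mu\over\chi_\ell}.
\end{equation}
For a plane $(\chi,g)$ changes from $(\chi_n,g_n)$ to $(\chi_s,g_s)$
  at the transition, and $K_0=g_s-g_n$.

\bigskip
Two conclusions follow for any stack,
  including one with a self-doped surface.
Suppose first that the outermost layer is a plane which orders at $T_c$.
The other layers have total weight $R_1<(1+\chi_1U_1)^{-1}$.
Applying Eq.~(\ref{slope}) on both sides of the transition we find
\begin{equation} \label{nogo}
  |K-K_0|\le{\max_\ell|g_\ell^{\,s}-g_s|\over1+\chi_sU_1}
           +{\max_\ell|g_\ell^{\,n}-g_n|\over1+\chi_nU_1}.
\end{equation}
The compressibilities of the buried layers do not enter,
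  so the bound holds even for an infinite reservoir.

Suppose instead that the outermost layer remains normal.
Equation~(\ref{eq}) with $\ell=1$ reads
  $\mu_2=\mu_1+U_1[x_1(\mu_1,T)-q_1]$.
It makes $W$ a smooth function of $\mu_2$ and $T$, with
\begin{equation} \label{shield}
  \left({\partial W\over\partial\mu_2}\right)_T={1\over1+\chi_1U_1}.
\end{equation}
Any singularity of $\mu_2(T)$ reaches the work function
  reduced by this factor.
Thus a large Coulomb energy weakens a reservoir below the plane
  and strengthens one above it.

We now evaluate $K$ for \ybco, where each chain layer is followed
  by two planes.
Chain quantities will carry a prime.
We write $U$ for the chain-plane gap
  and $U_Y$ for the gap containing yttrium.
Let all planes have the same concentration at $T_c$,
  and likewise all chains.
For a crystal cut along a mirror plane this is automatic,
  because the bulk field vanishes there.
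For other cuts it means that the surface polarity is compensated by ions.
If $p$ is the total weight of the planes, Eq.~(\ref{slope}) gives
\begin{equation} \label{K}
  K=p_s\,(g_s-g')-p_n\,(g_n-g').
\end{equation}

We must check that the planes do order together.
A plane is normal when $T>T_c(\mu_\ell)$.
Continuity of $x$ across this line gives its slope,
\begin{equation}
  \tau={dT_c\over d\mu}
      ={\chi_s-\chi_n\over
        (\partial x/\partial T)_n-(\partial x/\partial T)_s}.
\end{equation}
Assume that $\tau g_n$, $\tau g_s$ and $\tau g'$ are below unity,
  which is true for the data used below.
Continue the solution from $T_c$ with all planes normal,
  or with all planes superconducting.
By Eq.~(\ref{max}), each $d\mu_\ell/dT$ lies between $g'$
  and the relevant $g$, so $T-T_c(\mu_\ell)$ increases with $T$
  in every plane.
The first continuation is therefore consistent just above $T_c$
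  and the second just below it.
By uniqueness they are the equilibrium states.

It remains to find $p$.
Put $c=\chi'/2$.
By Eq.~(\ref{rec}), the vector $(u,R)$ at a Y layer is obtained
  from its value in the middle of the next chain layer by the matrix
\begin{equation}
  M=\pmatrix{1&U_Y/2\cr0&1}\pmatrix{1&0\cr\chi&1}
    \pmatrix{1&U\cr0&1}\pmatrix{1&0\cr c&1},
\end{equation}
  with elements
\begin{eqnarray}
  M_{22}=1+\chi U, \qquad && M_{12}=U+\case{1}{2}U_YM_{22},
  \nonumber\\
  M_{21}=\chi+cM_{22}, \qquad && M_{11}=1+\case{1}{2}\chi U_Y+cM_{12}.
\end{eqnarray}
The other half of the cell is described by the reversed product
  $\tilde M$, in which $M_{11}$ and $M_{22}$ are interchanged.
The matrix $\tilde MM$ has equal diagonal elements,
  and its off-diagonal elements are $2M_{12}M_{22}$ and $2M_{11}M_{21}$.
The ratio $R/u$ in the middle of a chain layer is
  the positive fixed point of this matrix,
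\begin{equation}
  \Gamma=\left({M_{11}M_{21}\over M_{12}M_{22}}\right)^{1/2}.
\end{equation}

According to Eq.~(\ref{main}), $p$ equals $\Delta W$
  for $\theta=1$ on the planes and $\theta'=0$ on the chains.
With this source the periodic solution of Eq.~(\ref{lin}) obeys
\begin{equation}
  \chi\,(1-\Delta\mu)={\Delta\mu-\Delta\mu'\over U}=c\,\Delta\mu' ,
\end{equation}
  so $\Delta\mu'=\chi/M_{21}$ and $\Delta\mu=(1+cU)\Delta\mu'$.
It produces no field at the mirror planes.
It therefore also solves the problem for a crystal cut at the Y layer,
  where $p=\Delta\mu$,
  and for a crystal ending in half a chain layer, where $p=\Delta\mu'$.
Now replace the half layer by one with compressibility $\zeta\chi'$.
The charge passing through it changes from $(\Gamma-c)/\Gamma$ to
  $(\Gamma-c)/(\Gamma-c+2\zeta c)$,
  while the shape of the profile underneath stays the same.
Altogether,
\begin{equation} \label{p}
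  p_Y={\chi\,(1+cU)\over M_{21}},
  \qquad
  p_\zeta={\chi\over M_{21}}\;{\Gamma\over\Gamma+(2\zeta-1)c}.
\end{equation}
Here $\zeta=1$ is the CuO chain termination.
The case $\zeta=0$ is the BaO termination,
  for which the first conducting layer is a plane.
Equations~(\ref{K}) and~(\ref{p}), with $\chi=\chi_n$ in $p_n$
  and $\chi=\chi_s$ in $p_s$, give the jump in closed form.

\bigskip
Josephson coupling between the planes leaves the same weights in control.
Consider a finite film with a single transition of the Landau type
  at $T_c(x_1,\ldots,x_N)$.
We apply the argument of Ref.~\cite{VDM2} to the number of holes $\sigma$
  induced per cell through the upper surface.
This charge raises $Q_N$ and all $q_\ell$ by $\sigma$.
Raising $x_1$ by the same amount leaves the Coulomb term in
  Eq.~(\ref{F}) unchanged, so $\partial F/\partial\sigma=\mu_1$
  at the minimum.
Close to the transition
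\begin{equation}
  F_s-F_n=-{\Delta C_f\over2T_c}\,[T-T_c(\sigma)]^2 ,
\end{equation}
  where $\Delta C_f$ is the specific heat jump of the film per area $a^2$.
The mixed derivative gives $K=(\Delta C_f/T_c)\,dT_c/d\sigma$.
The function $T_c(\sigma)$ solves $T=T_c(x_1,\ldots,x_N)$
  with the normal state concentrations,
  for which $\partial x_\ell/\partial\sigma=w_\ell^{\,n}$.
Writing $t_\ell=\partial T_c/\partial x_\ell$, we obtain
\begin{equation} \label{film}
  K={\Delta C_f\over T_c}\;
    {\sum_\ell t_\ell\,w_\ell^{\,n}\over
     1-\sum_\ell t_\ell\,(dx_\ell/dT)_n}.
\end{equation}
Let the film have $\nu$ equivalent planes, coupled by positive terms
  proportional to $|\psi_\ell-\psi_j|^2$.
The critical mode is then uniform and non-degenerate.
First order perturbation theory gives $t_\ell=\nu^{-1}dT_c/dx$
  on the planes and $t_\ell=0$ on the chains.
With $\Delta C=\Delta C_f/\nu$ and $\bar x$ the mean in-plane
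  concentration,
\begin{equation} \label{newvdm}
  K=p_n\,\Delta C\,{d\ln T_c\over dx}
    \left[1-{dT_c\over dx}\left({d\bar x\over dT}\right)_{\!n}\right]^{-1}.
\end{equation}
This is the form that Eq.~(\ref{vdm}) takes for a work function measurement.
In a thick film every factor except $p_n$ has its bulk value.
Hence {\it the jumps at two surfaces are in the ratio of their
  normal state weights $p_n$, whatever the pairing mechanism\/}.

\bigskip
For numerical estimates we adopt the parameters of Ref.~\cite{DS}.
Energies are in units of $J=0.15$\,eV,
  and $a=3.8$\,\AA, $x=0.15$, $x'=0.7$.
The spacings $d=4.15$\,\AA\ and $d_Y=3.38$\,\AA\ give
\begin{equation} \label{U}
  U=347/\varepsilon, \qquad U_Y=282/\varepsilon .
\end{equation}
The plane data for two values of the hole dispersion parameter $\beta_2$
  are listed in Table~I.
They correspond to $\tau=0.33$ and $0.26$.
For a chain band $\beta k^2/2$ with mass $m^\ast$,
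  the low temperature expansion of Ref.~\cite{DS} gives
\begin{equation} \label{chain}
  \chi'={4\over\pi^2\beta x'},
  \qquad
  g'={4T\over3\beta x'^2},
  \qquad
  \chi'U\approx57\,{m^\ast\over\varepsilon m_e}.
\end{equation}

\begin{table}[bt]
\caption{
  The jump $K$ from Eqs.~(\protect\ref{K}) and~(\protect\ref{p})
  for three terminations, with $\varepsilon=20$ and $m^\ast=2m_e$
  ($U=17.3$, $U_Y=14.1$, $\chi'=0.329$).
  The first seven columns follow from Table~I of Ref.~\protect\cite{DS}.}
\begin{tabular}{cccccccccc}
 $\beta_2$ & $T_c$ & $\chi_n$ & $\chi_s$ & $g_n$ & $g_s$ & $K_0$ &
   $K$ (BaO) & $K$ (Y) & $K$ (chain)
\\ \tableline
0.0 & 0.042 & 1.97 & 2.45 & $-$0.467 & 0.224 & 0.69 & 0.69 & 0.68 & 0.10 \\
0.3 & 0.039 & 1.36 & 1.69 & $-$0.618 & 0.260 & 0.88 & 0.88 & 0.85 & 0.13 \\
\end{tabular} \end{table}

Consider first a surface whose outermost layer is a superconducting plane.
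Take $\varepsilon\le30$, so that $U_1\ge9.4$,
  and allow any buried layers with $|g_\ell|\le1$.
This includes all chains with $\beta\ge0.2$.
Equation~(\ref{nogo}) then gives $K>0.56$ for $\beta_2=0$
  and $K>0.68$ for $\beta_2=0.3$.
No such reservoir can bring the jump down to~(\ref{exp}).

To compare with Ref.~\cite{DS}, we rewrite $p_Y$ as
\begin{equation} \label{tilde}
  p_Y={2\chi\over2\chi+\tilde\chi},
  \qquad
  {1\over\tilde\chi}={1\over\chi'}+{U\over2}.
\end{equation}
Equation~(\ref{K}) then reproduces the reservoir formula,
  Eq.~(15) of that paper, with $\partial x'/\partial\mu=\tilde\chi$ and
  $\partial x'/\partial T=-g'\tilde\chi$.
That formula thus describes the Y termination,
  and the unknown derivative of the band offset equals $U/2$.
The fit required $\tilde\chi=14$.
Since $\tilde\chi<2/U$, this would need $\varepsilon>2400$.

The chain termination behaves quite differently.
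For the parameters of Table~I, $p\approx0.145$,
  compared with $0.97$--$0.98$ for the Y termination
  and more than $0.998$ for BaO.
To within a few per cent,
\begin{equation} \label{simple}
  K={K_0\over1+\chi'U}.
\end{equation}
The experimental value is reproduced for $m^\ast/m_e$ between about
  $0.07\varepsilon$ and $0.14\varepsilon$,
  which includes masses of a few $m_e$.
Josephson coupling does not alter this,
  since the bracket in Eq.~(\ref{newvdm}) differs from unity
  by less than 1\,\%.
A small $p$ also agrees with the finding that holes injected by an
  electric field into NdBa$_2$Cu$_3$O$_7$ go mainly
  to the chains~\cite{Sal}.

\bigskip
We finally determine the hole transfer in the bulk.
There $\Delta x'=-2\Delta x$, and Eq.~(\ref{eq}) gives
  $\Delta\mu'-\Delta\mu=U\Delta x$.
Together with Eq.~(\ref{secant}), this yields at any temperature
\begin{equation} \label{dx}
  \Delta x={\theta'-\theta\over U+1/\chi+2/\chi'},
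  \qquad
  |\Delta x|\le{|\theta'-\theta|\over U}.
\end{equation}
The capacitor estimate of Ref.~\cite{NMR} is thus an upper bound.
Between $T=0$ and $T_c$, Ref.~\cite{DS} gives
  $|\theta|=0.004$--$0.005$ and $|\theta'|=2T_c^2/3\beta x'^2$,
  both shifts having the same sign.
For $\beta\ge0.2$ and $\varepsilon\le30$ we get
  $|\Delta x|<7\times10^{-4}$,
  whereas the value proposed there for $\beta=0.2$ is $0.009$.
For the parameters of Table~I, $|\Delta x|<3\times10^{-4}$.
This small transfer still matters,
  because its potential step $U\Delta x$ is comparable with $\theta$.

Chain-plane hopping does not restore the bulk mechanism.
Let the short range free energy of a cell be any convex function
  of $2x$ and $x'$, with Hessian $H$.
Then $H_{11}=1/2\chi$, where $\chi$ is taken at fixed $x'$.
Add a few holes to the planes, with the compensating charge in the Y layer,
  and let a fraction $R$ move on to the chain.
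With $z=(1,-1)$, this fraction minimises
  $(e_1-Rz)\cdot H(e_1-Rz)+UR^2/2$.
By the Cauchy--Schwarz inequality,
\begin{equation} \label{hop}
  |R|={|e_1\cdot Hz|\over z\cdot Hz+U/2}
     \le{\sqrt{H_{11}\;z\cdot Hz}\over z\cdot Hz+U/2}
     \le{1\over2\sqrt{\chi U}} .
\end{equation}
Equality is reached for $H$ of rank one with $z\cdot Hz=U/2$.
If $T_c$ is set by the in-plane concentration,
  the reservoir reduces its doping derivative in Eq.~(\ref{vdm})
  by the factor $1-R$~\cite{VDM3}.
For $\chi\ge1.36$ and $\varepsilon\le30$ we have $|R|<0.13$,
  while a fivefold reduction needs $R=0.8$.

\bigskip
In conclusion, the work function of a layered superconductor
  follows the layers that screen an external field.
Equations~(\ref{K}) and~(\ref{p}) give its kink for each termination
  of \ybco.
With the \tj data of Ref.~\cite{DS}, buried chains cannot account
  for the measured jump, while a surface chain layer does so
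  with an ordinary band mass.

The general results are exact for the model~(\ref{F}),
  but the numbers rely on mean field data for the planes.
We have not included strain, or the lateral Coulomb correlations
  that can make the compressibility of a layer negative.
We also do not know the termination of the sample
  in Ref.~\cite{VDMexp}, and our $m^\ast/\varepsilon$ is illustrative.
The agreement with Eq.~(\ref{exp}) therefore shows consistency
  and does not establish the cause:
  a small $dT_c/dx$ near optimal doping would also reduce $K$.
The two causes can be separated,
  because $dT_c/dx$ cancels from the ratio of the jumps at two surfaces.
For the same crystal, we predict that the jump at a compensated
  BaO surface exceeds the jump at a chain surface by a factor
  close to $1+\chi'U$.

\begin{references}

\bibitem{VDM1} D. van der Marel, Physica C {\bf 165}, 35 (1990).

\bibitem{Kh} D. I. Khomskii and F. V. Kusmartsev,
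  Phys.\ Rev.\ B {\bf 46}, 14245 (1992).

\bibitem{VDM2} D. van der Marel and G. Rietveld,
  Phys.\ Rev.\ Lett.\ {\bf 69}, 2575 (1992).

\bibitem{VDM3} D. van der Marel, D. I. Khomskii, and G. M. Eliashberg,
  Phys.\ Rev.\ B {\bf 50}, 16594 (1994).

\bibitem{VDMexp} G. Rietveld, N. Y. Chen, and D. van der Marel,
  Phys.\ Rev.\ Lett.\ {\bf 69}, 2578 (1992).
  The value~(\ref{exp}) is as quoted in Ref.~\cite{DS}.

\bibitem{DS} A. V. Dotsenko and O. P. Sushkov, arXiv:cond-mat/9601031.

\bibitem{dipole} P. Lipavsk\'y {\it et al.},
  arXiv:cond-mat/0104192; arXiv:cond-mat/0311167.

\bibitem{NMR} P. Lipavsk\'y, J. Kol\'a\v{c}ek, K. Morawetz,
  and E. H. Brandt, arXiv:cond-mat/0205595.

\bibitem{PA} K. Pasanai and W. A. Atkinson, arXiv:1001.2695.

\bibitem{Luryi} S. Luryi, Appl.\ Phys.\ Lett.\ {\bf 52}, 501 (1988).

\bibitem{FET} D. van der Marel, arXiv:cond-mat/0410473, Sec.~X.

\bibitem{Sal} M. Salluzzo {\it et al.},
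  Phys.\ Rev.\ Lett.\ {\bf 100}, 056810 (2008); arXiv:0801.1878.

\end{references}

\end{document}
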